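\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cal}{\mathcal}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\GL}{GL}
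\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Counterexamples to Evseev's refinement of the McKay conjecture:\\ odd characteristic and simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group with a Sylow $p$-subgroup $P$. Evseev conjectured that a McKay bijection between the characters of $p'$-degree of $G$ and of $N_G(P)$ can be chosen to agree with restriction, up to signs, characters of degree divisible by $p$ and characters induced from Sylow intersections. We show that this is false for the odd prime $p=3$, and that it fails for infinitely many simple groups, among them $\PSU_7(2)$. The conjecture has two further parts, which predict that restriction and induction respect the characters of degree divisible by $p$. We disprove both of them for $p=2$. The proofs involve no computer calculations.
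\end{abstract}

\section{Introduction}

\subsection{Induction, restriction and the McKay conjecture}

Let $p$ be a prime, $G$ a finite group, $P$ a Sylow $p$-subgroup of $G$ and $H=N_G(P)$. Denote by $\Irr_{p'}(G)$ the set of irreducible characters of $G$ of degree prime to $p$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath~\cite{CS}, states that $|\Irr_{p'}(G)|=|\Irr_{p'}(H)|$. In~\cite{Ev}, Evseev proposed a refinement that ties this equality to induction and restriction. To state it, write $\Cal C(G)$ for the group of virtual characters of $G$, and $\Cal C^p(G)$ for the subgroup spanned by the irreducible characters of degree divisible by $p$.

\begin{defi}[\cite{Ev}, Definitions 1.2 and 1.3]
The \emph{intersection set} $\Cal S$ consists of those subgroups of $P$ that lie in some other Sylow $p$-subgroup of $G$. For $X\in\{G,H\}$, the group $\Cal I(X,P,\Cal S)$ is generated by all $\Ind_B^X\xi$, where $B\le X$, $\xi\in\Cal C(B)$, and $B\cap P$ is a Sylow $p$-subgroup of $B$ belonging to $\Cal S$.
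\end{defi}

By \cite[Theorem 1.4]{Ev}, restriction gives an isomorphism from $\Cal C(G)/\Cal I(G,P,\Cal S)$ onto $\Cal C(H)/\Cal I(H,P,\Cal S)$, and induction gives its inverse. Evseev's property (IRC-Syl) asks for a bijection $F\colon\pm\Irr_{p'}(G)\to\pm\Irr_{p'}(H)$ which is \emph{signed}, meaning that $F(-\chi)=-F(\chi)$, and which agrees with this isomorphism. He found groups with non-abelian $P$ for which there is no such bijection, and put forward the following weaker statement for all finite groups.

\begin{conj}[\cite{Ev}, Conjecture 1.6]\label{conj}
Every finite group $G$ has the following three properties at every prime $p$.
\begin{description}
\item[\normalfont(pRes-Syl)] $\Res^G_H(\Cal C^p(G))\subseteq\Cal C^p(H)+\Cal I(H,P,\Cal S)$.
\item[\normalfont(pInd-Syl)] $\Ind^G_H(\Cal C^p(H))\subseteq\Cal C^p(G)+\Cal I(G,P,\Cal S)$.
\item[\normalfont(WIRC-Syl)] Some signed bijection $F\colon\pm\Irr_{p'}(G)\to\pm\Irr_{p'}(H)$ satisfies
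\[
F(\chi)-\Res^G_H\chi\in\Cal C^p(H)+\Cal I(H,P,\Cal S)\qquad\text{for all }\chi\in\Irr_{p'}(G).
\]
\end{description}
\end{conj}

The last property implies the congruences for character degrees conjectured by Isaacs and Navarro~\cite{IN}. Evseev proved (pRes-Syl) and (WIRC-Syl) for most groups of Lie type in the defining characteristic, and (pInd-Syl) for most of the split ones \cite[Theorems 5.1 and 5.2]{Ev}. He checked all three properties by computer for many small groups, including $\PSU_5(2)$ at $p=3$, and later established (IRC-Syl) for all symmetric groups~\cite{EvSym}. Further evidence comes from Eaton's work on trivial intersection defect groups~\cite{Ea}. A recent discussion of the conjecture may be found in \cite[Section 5]{Mo}. We are not aware of a counterexample in the literature.

Our main result shows that Conjecture~\ref{conj} is false even if one assumes that $p$ is odd and $G$ is simple, and even if one allows finitely many exceptions.

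\begin{thm}\label{main3}
Let $p=3$. Property \emph{(WIRC-Syl)} fails for the following groups:
\begin{enumerate}[(i)]
\item $\GU_n(2)$ and $\PGU_n(2)$, where $n\in\{7,8\}$ or $n\equiv6\pmod 9$;
\item $\SU_n(2)$ and $\PSU_n(2)$, where $n\equiv 6\pmod 9$ and $n-6$ is neither $0$ nor a power of $3$.
\end{enumerate}
In particular, it fails for infinitely many finite simple groups, including $\PSU_n(2)$ for $n=7,8,24,42$.
\end{thm}

In each case the required congruence already has no solution $F(\chi)$ when $\chi$ is the Steinberg character. The other two parts of Conjecture~\ref{conj} are false as well.

\begin{thm}\label{main2}
Let $p=2$. There is a $2$-nilpotent group of order $2^{12}\cdot5^{17}$ for which both \emph{(pRes-Syl)} and \emph{(pInd-Syl)} fail.
\end{thm}

The group in Theorem~\ref{main2} is an elaboration of the group $5^{1+2}\rtimes Q_8$ of \cite[Section 4.2]{Ev}, which goes back to Mazza~\cite{Ma}. That smaller group violates (IRC-Syl) but satisfies Conjecture~\ref{conj}.

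Since a Sylow subgroup is a defect group, the two theorems also refute the assertions (WIRC), (pRes) and (pInd) of the blockwise conjecture \cite[Conjecture 2.10]{Ev}. We do not decide whether Conjecture~\ref{conj} holds for $p\ge5$, or whether (pRes-Syl) and (pInd-Syl) hold for $p=3$. All our examples have non-abelian Sylow subgroups, so they do not bear on the conjecture that (IRC-Syl) holds when $P$ is abelian \cite[Conjecture 1.5]{Ev}.

Section~\ref{setup} translates the problem into one about virtual characters of $P$ and introduces the averaging map used to test them. In Section~\ref{unitary} we study Sylow intersections in $\GU_n(2)$ and prove Theorem~\ref{main3}; a reader who wants only one counterexample may stop after Section~\ref{small}. Theorem~\ref{main2} is proved in Section~\ref{nilp}, which does not depend on Section~\ref{unitary}.

\subsection{Notation and conventions}

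Statements of~\cite{Ev} are numbered as in its arXiv version. For Clifford theory we refer to \cite[Chapters 6 and 11]{Is}.

\medskip\noindent\textbf{Groups.} The centre, derived subgroup and Frattini subgroup of $X$ are $Z(X)$, $X'$ and $\Phi(X)$. We write $C_m$ for a cyclic group of order $m$.

\medskip\noindent\textbf{Characters.} We put $\om=e^{2\pi i/3}$. If $K$ is a normal subgroup of $X$ and $f\in\Cal C(X)$, the \emph{deflation} $\Def^X_{X/K}f$ is the function on $X/K$ whose value at a coset is the average of $f$ over that coset. It sends $\chi\in\Irr(X)$ to $\chi$, viewed as a character of $X/K$, if $K\le\ker\chi$, and to $0$ otherwise. Deflation is adjoint to inflation, and inflation commutes with restriction. Hence, for $B\le X$ and with $BK/K$ identified with $B/(B\cap K)$,
\begin{equation}\label{defind}
\Def^X_{X/K}\Ind_B^X=\Ind_{BK/K}^{X/K}\Def^B_{B/(B\cap K)}.
\end{equation}

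\section{A general criterion}\label{setup}

Let $G$, $P$, $H$ and $\Cal S$ be as in the introduction.

\begin{defi}
Let $\Cal J$ be the subgroup of $\Cal C(P)$ spanned by the non-linear irreducible characters of $P$ and all $\Ind_Q^P\xi$ with $Q\in\Cal S$ and $\xi\in\Cal C(Q)$. We call $\chi\in\Irr_{p'}(G)$ \emph{matched} if there is $\phi\in\Irr_{p'}(H)$ such that $\Res^G_P\chi\equiv\pm\Res^H_P\phi\pmod{\Cal J}$.
\end{defi}

\begin{lem}\label{toP}
\begin{enumerate}[(i)]
\item $\Res^H_P(\Cal C^p(H)+\Cal I(H,P,\Cal S))\subseteq\Cal J$.
\item Let $\chi\in\Irr_{p'}(G)$, and let $Z$ be a normal $p$-subgroup of $G$ contained in $\ker\chi$. If $G/Z$ satisfies \emph{(WIRC-Syl)}, then $\chi$ is matched.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The subgroup $P$ is normal of $p'$-index in $H$. So the constituents of $\Res^H_P\phi$, for $\phi\in\Irr(H)$, all have degree equal to the $p$-part of $\phi(1)$. This deals with $\Cal C^p(H)$. If $B\le H$ and $B\cap P\in\Cal S$, the Mackey formula writes $\Res^H_P\Ind_B^H\xi$ as a sum of virtual characters induced from $H$-conjugates of $B\cap P$, and these conjugates belong to $\Cal S$.

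(ii) By (i), $\chi$ is matched as a character of $G/Z$. The normaliser of $P/Z$ in $G/Z$ is $H/Z$, and the preimage of any member of the intersection set of $G/Z$ lies in $\Cal S$. So we may inflate the congruence from $P/Z$ to $P$.
\end{proof}

Suppose that we are given a normal subgroup $K$ of $P$ and a central subgroup $A$ of $\bar P=P/K$. For $Q\le P$ write $\bar Q=QK/K$, and for $f\in\Cal C(P)$ put
\[
f^\flat=\Res^{\bar P}_A\Def^P_{\bar P}f\in\Cal C(A).
\]

\begin{lem}\label{flat}
\begin{enumerate}[(i)]
\item If $f\in\Irr(P)$ is non-linear, then $f^\flat\in p\,\Cal C(A)$. If moreover $\bar P$ is abelian, then $f^\flat=0$.
\item If $Q\le P$ and $\xi\in\Cal C(Q)$, then there is $\xi'\in\Cal C(\bar Q\cap A)$ such that
\[
(\Ind_Q^P\xi)^\flat=|\bar P:\bar QA|\,\Ind_{\bar Q\cap A}^A\xi'.
\]
This function vanishes outside $\bar Q\cap A$ and equals $|\bar P:\bar Q|\,\xi'$ on $\bar Q\cap A$.
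\end{enumerate}
\end{lem}

\begin{proof}
An irreducible character of $\bar P$ restricts to the central subgroup $A$ as its degree times a linear character, which gives (i). Part (ii) follows from~\eqref{defind} and the Mackey formula.
\end{proof}

\section{Unitary groups at the prime $3$}\label{unitary}

Throughout this section $p=3$. Let $V=\mF_4^n$, with the Hermitian form for which the standard basis is orthonormal, so that $\GU(V)=\GU_n(2)$. When writing character values we identify $\mF_4^\times$ with $\lan\om\ran$. The Steinberg character $\St$ of $\GU_n(2)$ has degree $2^{n(n-1)/2}$, is trivial on the centre, and restricts to the Steinberg character of $\SU_n(2)$. We will prove the following two statements.

\begin{prop}\label{propsmall}
If $n\in\{6,7,8\}$, the Steinberg character of $\GU_n(2)$ is not matched.
\end{prop}

\begin{prop}\label{proplarge}
If $n\equiv6\pmod9$, the Steinberg character of $\GU_n(2)$ is not matched. If in addition $n-6$ is neither $0$ nor a power of $3$, the same is true for $\SU_n(2)$.
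\end{prop}

\begin{proof}[Proof of Theorem~\ref{main3} (assuming Propositions~\ref{propsmall} and~\ref{proplarge})]
The centres of these groups are $3$-groups. Apply Lemma~\ref{toP}(ii), with $Z$ equal to the trivial group or to the centre. For the last assertion, note that $\PGU_n(2)\cong\PSU_n(2)$ when $n=7,8$.
\end{proof}

\subsection{Sylow intersections}

We use the standard description of the Sylow subgroups (cf.~\cite{We}). For the values of $n$ under consideration we may write $n=n_1+\dots+n_k$, where $n_1=n_2=3$, each $n_j$ is a power of $3$, and no power occurs more than twice. For $j\ge3$ we have $n_j=1$ if $n\le8$, and $n_j\ge9$ otherwise. Partition the standard basis into sets of sizes $n_j$, and let $V=V_1\perp\dots\perp V_k$ be the resulting decomposition.

Inside $\GU(V_j)$, let $T_j$ be the group of diagonal matrices, $K_j$ the subgroup of matrices of determinant $1$ in $T_j$, and $R_j$ a Sylow $3$-subgroup of the group of permutation matrices. Put $P_j=T_j\rtimes R_j$. As $R_j$ is transitive, $V_j$ is an irreducible $P_j$-module, and
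\begin{equation}\label{frat}
K_j=[T_j,R_j]\le\Phi(P_j),\qquad P_j/K_j\cong(T_j/K_j)\times R_j,\qquad T_j/K_j\cong C_3.
\end{equation}
The $3$-part of $|\GU_n(2)|$ is that of $3^nn!$. Hence $\tilde P=P_1\times\dots\times P_k$ is a Sylow $3$-subgroup of $\GU(V)$. By conjugacy, every Sylow $3$-subgroup $P^*$ of $\GU(V)$ is a direct product of Sylow $3$-subgroups of the groups $\GU(V_j^*)$, for some decomposition $V=V_1^*\perp\dots\perp V_k^*$ with $\dim V_j^*=n_j$.

For $j=1,2$, choose a generator $c_j$ of $R_j$. We say that $u\in P_j$ has \emph{type} $(d,r)\in(\mZ/3)^2$ if $\det u=\om^d$ and $u\in T_jc_j^r$. The type is a surjective homomorphism with kernel $K_j$. For $d\ne0$ there are two cases:
\begin{itemize}
\item if $r\ne0$, the characteristic polynomial of $u$ is $X^3-\om^d$, which is irreducible over $\mF_4$, and $u$ has order $9$;
\item if $r=0$, then $u$ is diagonal and exactly two of its three entries are equal.
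\end{itemize}
Accordingly, elements of $P_1\times P_2$ have types $(d_1,r_1;d_2,r_2)\in(\mZ/3)^4$. Put $U=V_1\perp V_2$, and let $\Cal S_U$ be the intersection set of $\GU(U)$ with respect to $P_1\times P_2$. The next lemma is the source of all the counterexamples in this section.

\begin{lem}\label{six}
Suppose that $Q\in\Cal S_U$ contains an element $t$ of type $(1,1;d,r)$ with $d\ne0$. Then $Q=\lan t\ran$. In particular, the types of the elements of $Q$ form a group of order $3$.
\end{lem}

\begin{proof}
Write $t=(t_1,t_2)$. Let $P^*\ne P_1\times P_2$ be a Sylow $3$-subgroup of $\GU(U)$ containing $Q$, with decomposition $U=V_1^*\perp V_2^*$. The group $\SU(V_j)\cong3^{1+2}\rtimes Q_8$ has a normal Sylow $3$-subgroup $E_j$. Since $\det t_j\neq1$, the only Sylow $3$-subgroup of $\GU(V_j)$ containing $t_j$ is $E_j\lan t_j\ran=P_j$. It follows that $\{V_1^*,V_2^*\}\ne\{V_1,V_2\}$. So $V_1^*$ is a non-degenerate $Q$-invariant subspace of dimension $3$, different from $V_1$ and $V_2$.

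As $t$ is irreducible on $V_1$, we have $V_1^*\cap V_1=0$. Thus $V_1^*=\{\gamma v+v\mid v\in V_2\}$ for a non-zero homomorphism of $Q$-modules $\gamma\colon V_2\to V_1$, which must be an isomorphism. Therefore $Q$ is faithful on $V_2$ and $t$ is irreducible on $V_2$. The algebra $\End_Q(V_2)$ is contained in $\End_{\lan t\ran}(V_2)=\mF_4[t_2]\cong\mF_{64}$, so it is $\mF_4$ or $\mF_{64}$.

Suppose that it is $\mF_4$, and let $\gamma^\dagger$ be the adjoint of $\gamma$. Then $\gamma^\dagger\gamma$ is a non-zero self-adjoint scalar, so it lies in $\mF_2^\times=\{1\}$. Hence $\gamma$ is an isometry, and
\[
(\gamma v+v,\gamma v'+v')=2(v,v')=0\qquad\text{for all }v,v'\in V_2.
\]
This contradicts the non-degeneracy of $V_1^*$. So $\End_Q(V_2)=\mF_4[t_2]$. Then $Q$ commutes with $t_2$ and embeds in $\mF_{64}^\times$, whose Sylow $3$-subgroup has order $9$. Thus $Q=\lan t\ran$.
\end{proof}

\begin{remark}
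The proof shows that the diagonal subgroup of $P_1\times P_2$ lies in a unique Sylow $3$-subgroup of $\GU_6(2)$, although it stabilises a totally isotropic subspace of dimension $3$. This uses the fact that a Hermitian plane over $\mF_4$ has only two non-isotropic lines, which has no analogue over larger fields.
\end{remark}

\begin{lem}\label{project}
Let $Q\le\tilde P$ be contained in a Sylow $3$-subgroup $P^*\ne\tilde P$ of $\GU(V)$. Assume one of the following:
\begin{enumerate}[(a)]
\item $n\in\{6,7,8\}$, and $V_1$ and $V_2$ are irreducible $Q$-modules;
\item $n\equiv6\pmod9$, and $Q$ projects onto $R_3\times\dots\times R_k$ and onto $P_j$ for each $j\ge3$.
\end{enumerate}
Then the projection of $Q$ to $P_1\times P_2$ belongs to $\Cal S_U$.
\end{lem}

\begin{proof}
It suffices to show that $P^*$ is the direct product of $P_3\times\dots\times P_k$ and a Sylow $3$-subgroup of $\GU(U)$, for the latter must then differ from $P_1\times P_2$. Let $V=V_1^*\perp\dots\perp V_k^*$ be the decomposition belonging to $P^*$. Its summands are submodules of the semisimple $Q$-module $V$.

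In case (a), every one-dimensional submodule lies in $U^\perp$. So the $V_j^*$ with $j\ge3$ span $U^\perp$. The group $\GU(U^\perp)$ is trivial, $C_3$ or $C_3\wr C_2$, and has only one Sylow $3$-subgroup. This gives the claim.

In case (b), the $Q$-modules $V_3,\dots,V_k$ are irreducible. They are pairwise non-isomorphic: for distinct $i,j\ge3$, some element of $Q$ has trivial image in $R_i$ and maps to an $n_j$-cycle in $R_j$, so it acts with order at most $3$ on $V_i$ and at least $9$ on $V_j$. As $n_j>\dim U$, each $V_j$ with $j\ge3$ has multiplicity one in $V$. It therefore lies in some $V_i^*$, necessarily with $i\ge3$. Comparing dimensions, we see that each of $V_3^*,\dots,V_k^*$ is a sum of some of $V_3,\dots,V_k$. The two lists have the same length, so they agree up to order. Finally, the factor of $P^*$ acting on $V_j$ contains the projection of $Q$, and so it equals $P_j$.
\end{proof}

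\subsection{The Steinberg character in dimensions $6$, $7$ and $8$}\label{small}

For a $3$-element $g\in\GU(V)$, let $m_\zeta$ be the multiplicity of $\zeta\in\overline{\mF}_4$ as an eigenvalue of $g$, and put
\[
\sigma(g)=\prod_\zeta(-2)^{\binom{m_\zeta}2}.
\]
Thus there is one factor $-2$ for each pair of equal eigenvalues. We claim that
\begin{equation}\label{St}
\St(g)=(-1)^{\lfloor n/2\rfloor}\sigma(g).
\end{equation}
Indeed, by \cite[Theorem 6.5.9]{Ca}, $\St(g)$ is $(-1)^{a+b}$ times the $2$-part of $|C_{\GU(V)}(g)|$, where $a$ and $b$ are the $\mF_2$-ranks of the unitary group and of the centraliser. The centraliser is a direct product of groups $\GU_m(2^e)$, one for each orbit of $\zeta\mapsto\zeta^{-2}$ on the eigenvalues. Here $m=m_\zeta$, and $e$ is the length of the orbit, which is a power of $3$. Such a factor has $2$-part $2^{e\binom m2}$ and rank $\lfloor m/2\rfloor\equiv e\binom m2\pmod2$. This proves~\eqref{St}. In particular, $\sigma$ is a virtual character of $\tilde P$.

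Let $\sigma_U\in\Cal C(P_1\times P_2)$ be the corresponding function for the space $U$. From the description of the types we read off the following values.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|}
\hline
\text{type of }u&(1,1;1,\pm1)&(1,1;-1,\pm1)&(1,1;\pm1,0)\\
\hline
\sigma_U(u)&-8&1&-2\\
\hline
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propsmall}]
Take $P=\tilde P$ and $K=K_1\times K_2=P'$, and let $A=P/K$, an elementary abelian $3$-group. Choose $t\in P$ whose component $(t_1,t_2)$ in $P_1\times P_2$ has type $(1,1;1,1)$ and whose remaining $n-6$ diagonal entries are distinct. Then $\sigma$ takes the value $-8$ throughout $tK$.

If $Q\in\Cal S$ meets $tK$, then by Lemmas~\ref{project}(a) and~\ref{six} the image of $Q$ in $(P_1\times P_2)/K$ has order $3$. So $27$ divides $|A:\bar Q|$. Lemma~\ref{flat} now gives
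\begin{equation}\label{27}
f^\flat(tK)\in27\mZ[\om]\qquad\text{for all }f\in\Cal J.
\end{equation}

The $V_j$ are pairwise non-isomorphic irreducible $P$-modules, so $H$ permutes them. Hence $H=(N\wr C_2)\times\GU(U^\perp)$, where $N$ is the normaliser of $P_1$ in $\GU(V_1)$. Since $|Z(P_1)|=3$, the group $T_1$ is the only abelian subgroup of index $3$ in $P_1$. So $N$ is the group of monomial matrices, and $N/K_1\cong C_3\times S_3$. The images of $t_1$ and $t_2$ in $S_3$ have order $3$. Thus every irreducible character of $C_3\times S_3$ has absolute value $1$ at $t_1$ and at $t_2$, and every irreducible character of $(C_3\times S_3)\wr C_2$ has absolute value at most $2$ at $(t_1,t_2)$. The irreducible characters of $\GU(U^\perp)$ have degree at most $2$.

Any $\phi\in\Irr_{3'}(H)$ has $P'$ in its kernel. It is therefore constant on $tK$, and $|\phi(t)|\le4$ by the previous paragraph. If $\St$ were matched by $\phi$, then \eqref{St} and \eqref{27} would give $8\pm\phi(t)\in27\mZ[\om]$ for some choice of sign. This is impossible, as $4\le|8\pm\phi(t)|\le12$.
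\end{proof}

\subsection{The infinite families}

Now let $n\equiv6\pmod9$. Let $G$ be $\GU_n(2)$ or $\SU_n(2)$, and assume in the second case that $k\ge4$; this is the condition on $n-6$ in Proposition~\ref{proplarge}. Put
\[
P=\tilde P\cap G,\qquad K=K_1\times\dots\times K_k,\qquad Y=P_1\times P_2\times T_3\times\dots\times T_k.
\]
The group $P$ contains every $R_j$, and its subgroup of diagonal matrices projects onto every $T_j$. So $P$ projects onto every $P_j$, and $K\le P'$ by~\eqref{frat}. Let $A\le Y/K$ consist of the cosets of those $(u_1,u_2,w_3,\dots,w_k)\in Y$ that satisfy
\[
\begin{array}{ll}
\det w_j=1\ \text{ for }j\ge3,&\text{if }G=\GU_n(2);\\[3pt]
\det w_3=(\det u_1)^{-1},\quad\det w_4=(\det u_2)^{-1},\quad\det w_j=1\ \text{ for }j\ge5,\quad&\text{if }G=\SU_n(2).
\end{array}
\]
Then $A$ is a central subgroup of $\bar P=P/K$. The type of $(u_1,u_2)$ identifies $A$ with $(\mZ/3)^4$. We use the map $f\mapsto f^\flat$ attached to $K$ and $A$. The same averaging defines $f^\flat\in\Cal C(A)$ for $f\in\Cal C(Y)$.

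For large $n$, Lemma~\ref{flat} gives information only modulo $3\,\Cal C(A)$, so a single value of $f^\flat$ no longer suffices. Instead, for $f\in\Cal C(A)$ and $d=\pm1$, put
\[
\alpha_d(f)=\frac13\sum_{r\in\mZ/3}f(1,1;d,r).
\]
For a linear character $\lambda$ of $A$ we have
\begin{equation}\label{alphalin}
\alpha_1(\lambda),\alpha_{-1}(\lambda)\in\lan\om\ran\ \text{ if }\lambda(0,0;0,1)=1,\qquad\alpha_1(\lambda)=\alpha_{-1}(\lambda)=0\ \text{ otherwise.}
\end{equation}
Consequently the subgroup
\[
\Cal N=\{f\in\Cal C(A)\mid\alpha_{-1}(f)\in3\mZ[\om]\ \text{ and }\ \alpha_1(f)-\alpha_{-1}(f)\in3(1-\om)\mZ[\om]\}
\]
contains $3\,\Cal C(A)$.

\begin{lem}\label{JN}
If $f\in\Cal J$, then $f^\flat\in\Cal N$.
\end{lem}

\begin{proof}
By Lemma~\ref{flat} we need only consider $f=\Ind_Q^P\xi$, where $Q\in\Cal S$ and $\bar QA=\bar P$. We may also assume that $\bar Q\cap A$ contains an element $a=(1,1;d,r)$ with $d\ne0$, since otherwise $\alpha_{\pm1}(f^\flat)=0$. Distinct Sylow $3$-subgroups of $G$ lie in distinct Sylow $3$-subgroups of $\GU(V)$. So $Q$ is contained in a Sylow $3$-subgroup of $\GU(V)$ other than $\tilde P$.

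We check condition (b) of Lemma~\ref{project}. As $\bar QA=\bar P$ and $A$ has trivial image in $R_3\times\dots\times R_k$, the group $Q$ projects onto this product. Let $j\ge3$. If $A$ has trivial image in $P_j/K_j$, then $Q$ projects onto $P_j/K_j$ for the same reason. Otherwise $G=\SU_n(2)$ and $j\in\{3,4\}$. Then the image of $a$ generates $T_j/K_j$, and again $Q$ projects onto $P_j/K_j$. By~\eqref{frat}, $Q$ projects onto $P_j$.

Hence the projection of $Q$ to $P_1\times P_2$ lies in $\Cal S_U$, and Lemma~\ref{six} shows that $|\bar Q\cap A|=3$. By Lemma~\ref{flat}(ii), all values of $f^\flat$ lie in $27\mZ[\om]$. Therefore $\alpha_{\pm1}(f^\flat)\in9\mZ[\om]$, and $f^\flat\in\Cal N$.
\end{proof}

Let $\sigma_0\in\Cal C(A)$ be the deflation of $\sigma_U$ to $(P_1\times P_2)/(K_1\times K_2)\cong A$. By~\eqref{table},
\begin{equation}\label{alphasigma}
\alpha_1(\sigma_0)=\tfrac13(-8-8-2)=-6,\qquad\alpha_{-1}(\sigma_0)=\tfrac13(1+1-2)=0.
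\end{equation}

\begin{lem}\label{stable}
We have $\sigma^\flat\equiv\pm\sigma_0\pmod{3\,\Cal C(A)}$.
\end{lem}

\begin{proof}
Let $\Omega=\Omega_3\sqcup\dots\sqcup\Omega_k$ index the standard basis vectors of $V_3,\dots,V_k$. Write elements of $Y$ as $(u,z)$, with $u\in P_1\times P_2$ and $z=\diag(z_i)_{i\in\Omega}$.

The function $\eta(g)=(-2)^{\dim\ker(g-1)}$ is a character of $\GU(U)=\GU_6(2)$, namely the Weil character \cite[Corollary 4.9.2]{Ge}. Decomposing it under the centre, we obtain characters $\eta_0,\eta_1,\eta_2$ of $P_1\times P_2$ such that
\[
(-2)^{\dim\ker(u-x)}=\eta_0(u)+\eta_1(u)x+\eta_2(u)x^2\qquad\text{for }x\in\lan\om\ran.
\]
Setting $u=1$ shows that their degrees are $22$, $21$ and $21$. Also, for $x,y\in\lan\om\ran$, the complex number $-(x/y+y/x)$ is $-2$ if $x=y$ and is $1$ otherwise. Therefore
\[
\sigma(u,z)=\pm\,\sigma_U(u)\prod_{i\in\Omega}\bigl(\eta_0(u)+\eta_1(u)z_i+\eta_2(u)z_i^2\bigr)\prod_{\{i,l\}}\Bigl(\frac{z_i}{z_l}+\frac{z_l}{z_i}\Bigr),
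\]
where the last product is over the two-element subsets of $\Omega$ and the sign depends only on $n$. Expanding, we get $\Res_Y\sigma=\pm\sum_{b,\tau}f_{b,\tau}$, where
\[
f_{b,\tau}(u,z)=\sigma_U(u)\prod_{i\in\Omega}\eta_{b(i)}(u)z_i^{b(i)}\prod_{(i,l)\in\tau}\frac{z_i}{z_l}.
\]
Here $b$ runs over the maps $\Omega\to\{0,1,2\}$, and $\tau$ runs over the tournaments on $\Omega$, that is, the choices of an ordering of each two-element subset. Each $f_{b,\tau}$ lies in $\Cal C(Y)$.

The $3$-group $R=R_3\times\dots\times R_k$ permutes the pairs $(b,\tau)$, compatibly with its action on $Y$ by conjugation. It acts trivially on $Y/K$, so $f_{b,\tau}^\flat$ depends only on the orbit of $(b,\tau)$. Modulo $3\,\Cal C(A)$ we may thus keep only the fixed pairs.

Since $|R|$ is odd, no element of $R$ interchanges two points. So the number of $R$-invariant tournaments is $2^s$, where $s$ is the number of orbits of $R$ on two-element subsets. Let $\tau$ be invariant and $i\in\Omega$. The exponent of $z_i$ in the product over $\tau$ is the out-degree of $i$ minus its in-degree. The set $\Omega_j$ containing $i$ contributes $0$ to this difference, because $R_j$ is transitive on it. Any other $\Omega_j$ contributes $\pm n_j$, because $R_j$ also fixes $i$. So the product over $\tau$ equals $1$.

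An invariant map $b$ has a constant value $b_j$ on each $\Omega_j$. For a fixed pair we therefore have
\[
f_{b,\tau}(u,z)=\sigma_U(u)\prod_{j=3}^k\Bigl(\eta_{b_j}(u)^{n_j}\prod_{i\in\Omega_j}z_i^{b_j}\Bigr).
\]
For any virtual character $\xi$, the function $g\mapsto\xi(g^3)$ is a virtual character, and it differs from $\xi^3$ by three times a virtual character. As $P_1\times P_2$ has exponent $9$ and $n_j\ge9$, it follows that $\eta_{b_j}^{n_j}$ is congruent to the constant $\eta_{b_j}(1)$ modulo $3\,\Cal C(P_1\times P_2)$. Hence, modulo $3\,\Cal C(A)$, the term $f_{b,\tau}^\flat$ of a fixed pair is $\sigma_0$ if $b=0$, and is $0$ otherwise. Thus $\sigma^\flat\equiv\pm2^s\sigma_0$, and $2^s\equiv\pm1\pmod3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proplarge}]
Suppose that $\St$ is matched by $\phi\in\Irr_{3'}(H)$, and put $f=\Res^H_P\phi$. By~\eqref{St} and Lemmas~\ref{JN} and~\ref{stable},
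\begin{equation}\label{final}
\sigma_0\equiv\pm f^\flat\pmod{\Cal N}.
\end{equation}
By Clifford's theorem, $f=e\sum_{\lambda\in\Lambda}\lambda$, where $\Lambda$ is an $H$-orbit of linear characters of $P$ and $3\nmid e|\Lambda|$. Each $\lambda$ is trivial on $K\le P'$. Let $E=K_2R_2=P\cap\SU(V_2)$, and let $m$ be the number of $\lambda\in\Lambda$ that are trivial on $E$. The image of $E$ in $\bar P$ is generated by $(0,0;0,1)\in A$. So \eqref{alphalin} gives $\alpha_{-1}(f^\flat)\equiv em\pmod{1-\om}$. On the other hand, $\alpha_{-1}(f^\flat)\in3\mZ[\om]$ by \eqref{alphasigma} and~\eqref{final}. Hence $3$ divides $m$.

The $P$-modules $V_j$ are irreducible. Moreover $V_1\not\cong V_2$, as $E$ acts trivially on $V_1$ but not on $V_2$. So $V_1$ and $V_2$ are the only $P$-submodules of dimension $3$. The stabiliser $H_0$ of $V_2$ in $H$ therefore has index at most $2$, and it normalises $E$. The set $\Lambda$ is one $H_0$-orbit or the union of two of equal size. It follows that $m$ is $0$, $|\Lambda|/2$ or $|\Lambda|$. As $3\mid m$ and $3\nmid|\Lambda|$, we conclude that $m=0$.

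Now \eqref{alphalin} gives $\alpha_1(f^\flat)=\alpha_{-1}(f^\flat)=0$, so $\sigma_0\in\Cal N$ by~\eqref{final}. By \eqref{alphasigma} this means that $-6\in3(1-\om)\mZ[\om]$, a contradiction.
\end{proof}

\section{A $2$-nilpotent example}\label{nilp}

In this section $p=2$. We construct the group of Theorem~\ref{main2}, restrict the members of its intersection set that meet a particular coset, and average a character over that coset.

\subsection{The construction}

Let $c\in\GL_4(5)$ be the permutation matrix of the cycle $(1\,2\,3\,4)$. Let $M$ be the group of the $32$ matrices $ac^j$, where $a=\diag(a_1,\dots,a_4)$ has entries $\pm1$ with product $1$. The four coordinate characters of the diagonal subgroup of $M$ are distinct and are permuted transitively, so $M$ is irreducible on $\mF_5^4$. Since $a_1a_3=a_2a_4$, the formulae
\[
\pi(ac^j)=(a_1a_3,(-1)^j),\qquad\psi(ac^j)=a_1a_3\,i^j
\]
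define surjective homomorphisms $\pi\colon M\to\{\pm1\}^2$ and $\psi\colon M\to\lan i\ran\le\mathbb C^\times$. The kernel of $\pi$ is the elementary abelian group generated by $c^2$, $-1$ and $b=\diag(1,-1,1,-1)$. For $a=\diag(-1,-1,1,1)$ we have $(ac^2)^2=-1$ and $(ac)^2=\pm bc^2$. Hence $\ker\pi=\Phi(M)$.

For $u=ac^j$ put $m(u)=\dim\ker(u-2)$; note that $2^2=-1$ in $\mF_5$. If $j$ is odd, then $u$ has characteristic polynomial $X^4-1$. If $\pi(u)=(-1,1)$, then either $u$ is diagonal and $\psi(u)=-1$, or $u$ has characteristic polynomial $(X^2+1)^2$ and $\psi(u)=1$. Thus
\begin{equation}\label{mvalues}
m(u)=\begin{cases}1&\text{if }\pi(u)=(1,-1),\\ 1+\psi(u)&\text{if }\pi(u)=(-1,1).\end{cases}
\end{equation}

Let $D_0$ be the group of pairs $(u,v)\in M\times M$ such that $\pi(v)$ is $\pi(u)$ with its two entries interchanged. It acts on $\mF_5^8=\mF_5^4\oplus\mF_5^4$ and is normalised by the involution $s$ that swaps the summands. Let $Q_8$ be a (quaternion) Sylow $2$-subgroup of $\SL_2(5)$ containing $q_0=\diag(2,-2)$. Put
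\[
P_0=Q_8\times D_0,\qquad P=Q_8\times D_0\lan s\ran,\qquad W=\mF_5^2\otimes\mF_5^8.
\]
Then $|P|=2^{12}$. The action of $P$ on $W$ preserves the product of the standard alternating form on $\mF_5^2$ and the standard symmetric form on $\mF_5^8$. Let $L$ be the Heisenberg group of the symplectic space $W$. It is extraspecial of order $5^{17}$, and $\Sp(W)$ acts on it, fixing $Z=Z(L)$ pointwise and acting naturally on $L/Z=W$. Our group is
\[
G=L\rtimes P.
\]

If $l\in L$, then $l$ centralises $P\cap lPl^{-1}$, because $L\cap P=1$. The element $-1\in Q_8$ fixes no non-zero vector of $W$. It follows that $H=Z\times P$, and that every $Q\in\Cal S$ fixes a non-zero vector of $W$.

\subsection{Sylow intersections and the Weil character}

The homomorphism $(u,v)\mapsto(\psi(u),\psi(v))$ maps $D_0$ onto $\lan i\ran^2$. Indeed, for $a=\diag(-1,-1,1,1)$, the elements $(ac^2,c)$ and $(c,ac^2)$ of $D_0$ have images $(1,i)$ and $(i,1)$. So we have a surjective homomorphism
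\[
h\colon P\to A=Q_8/\{\pm1\}\times\lan i\ran\times\mZ/2,\qquad(q,(u,v)s^j)\mapsto(\pm q,\ \psi(u)\psi(v),\ j).
\]
The group $A$ is abelian of order $32$ and exponent $4$. We identify it with $P/K$, where $K=\ker h$, and use the resulting map $f\mapsto f^\flat$. Let $x=(\pm q_0,i,0)\in A$, an element of order $4$.

The coset $h^{-1}(x)$ consists of the elements $(\pm q_0,(u,v))\in P_0$ with $\psi(u)\psi(v)=i$. For such an element exactly one of $\psi(u)$ and $\psi(v)$ is real. By the definition of $D_0$, this forces
\begin{equation}\label{pis}
\{\pi(u),\pi(v)\}=\{(1,-1),(-1,1)\}.
\end{equation}

\begin{lem}\label{eight}
If $f\in\Cal J$, then $f^\flat(x)\in8\mZ[i]$.
\end{lem}

\begin{proof}
Let $Q\in\Cal S$ contain an element $g=(\pm q_0,(u_1,v_1))$ of $h^{-1}(x)$. By Lemma~\ref{flat} it suffices to show that $h(Q)=\lan x\ran$, since this subgroup has index $8$ in $A$.

As a $P_0$-module, $W=W_1\oplus W_2$, where $(q,(u,v))$ acts as $q\otimes u$ on $W_1$ and as $q\otimes v$ on $W_2$. So $Q_0=Q\cap P_0$ fixes a non-zero vector in one of the summands. Conjugating $Q$ by $s$ if necessary, we may assume that it fixes $0\ne w\in W_1$. Let $M_0\le M$ be the image of $Q_0$ under $(q,(u,v))\mapsto u$. Regarded as a linear map $(\mF_5^2)^*\to\mF_5^4$, the tensor $w$ has an $M_0$-invariant image of dimension $1$ or $2$. Hence $M_0\ne M$. As $\ker\pi=\Phi(M)$, it follows that $\pi(M_0)=\lan\pi(u_1)\ran$ has order $2$.

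If $Q\ne Q_0$, then conjugating $g$ by an element of $Q\setminus Q_0$ shows that $\pi(v_1)\in\pi(M_0)$, contrary to~\eqref{pis}. So $Q=Q_0$, and $Q$ is generated by $g$ and elements $y=(q,(u,v))$ with $u\in\ker\pi$. For such $y$ we also have $v\in\ker\pi$, so $\psi(u)\psi(v)=\pm1$. Further, $u^2=1$, so $y^2$ acts on $W_1$ as the scalar $q^2=\pm1$. Since $y^2$ fixes $w$, we get $q^2=1$, that is, $q=\pm1$. Thus $h(y)\in\lan x^2\ran$, as required.
\end{proof}

Fix a non-trivial $\nu\in\Irr(Z)$. We use the following facts on the Weil representation \cite[Section 2]{Ge}. The unique irreducible character of $L$ over $\nu$ has degree $5^8$ and extends to a character $\Theta$ of $L\rtimes\Sp(W)$. If $g\in\Sp(W)$ stabilises each of two complementary maximal isotropic subspaces $W^+$ and $W^-$, then $\Theta(g)$ is the number of fixed vectors of $g$ in $W^+$, multiplied by the Legendre symbol of $\det(g|_{W^+})$.

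We pull $\Theta$ back to $G$ and put $\theta=\Res^G_P\Theta$. An element $(\pm q_0,(u,v))$ stabilises the two maximal isotropic subspaces $e_1\otimes\mF_5^8$ and $e_2\otimes\mF_5^8$, where $e_1,e_2$ is the standard basis of $\mF_5^2$. On one of them it acts as $2^{-1}(u\oplus v)$. This map has determinant $\pm1$, which is a square in $\mF_5$. Hence
\begin{equation}\label{theta}
\theta(\pm q_0,(u,v))=5^{m(u)+m(v)}.
\end{equation}
The linear character $(q,(u,v))\mapsto\psi(u)$ of $P_0$ is not $s$-invariant. It therefore induces to an irreducible character $\beta$ of $P$ of degree $2$, and $\beta(q,(u,v))=\psi(u)+\psi(v)$.

\begin{lem}\label{notJ}
Neither $\theta\beta$ nor $\bar\theta\beta$ belongs to $\Cal J$.
\end{lem}

\begin{proof}
On $h^{-1}(x)$ the pair $(\psi(u),\psi(v))$ takes four values, each equally often. By \eqref{mvalues}, \eqref{pis} and~\eqref{theta}, the corresponding character values are as follows.
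\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|}
\hline
(\psi(u),\psi(v))&(1,i)\ \text{ or }\ (i,1)&(-1,-i)\ \text{ or }\ (-i,-1)\\
\hline
\theta&125&5\\
\hline
\beta&1+i&-1-i\\
\hline
\end{array}
\]
So $(\theta\beta)^\flat(x)=(\bar\theta\beta)^\flat(x)=60(1+i)\notin8\mZ[i]$, and Lemma~\ref{eight} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Identify $G/L$ with $P$. By Gallagher's theorem \cite[Corollary 6.17]{Is}, the irreducible characters of $G$ over $\Res^G_L\Theta$ are the products $\Theta\gamma$ with $\gamma\in\Irr(P)$. In particular, $\Theta\beta$ is irreducible of even degree. Its restriction to $P$ is $\theta\beta\notin\Cal J$. So (pRes-Syl) fails by Lemma~\ref{toP}(i).

For (pInd-Syl), define $\rho\colon\Cal C(G)\to\Cal C(P)$ by $\rho(\chi)=\Def^G_{G/L}(\bar\Theta\chi)$. For $\gamma\in\Irr(P)$ we have $\lan\rho(\chi),\gamma\ran=\lan\chi,\Theta\gamma\ran$. Thus $\rho$ sends $\Theta\gamma$ to $\gamma$ and kills the other irreducible characters of $G$. As $\Theta(1)$ is odd, $\rho(\Cal C^2(G))\subseteq\Cal J$. Next, let $B\le G$ have Sylow $2$-subgroup $Q=B\cap P\in\Cal S$, and let $\xi\in\Cal C(B)$. Then $BL=QL$, and $\bar\Theta\Ind_B^G\xi$ is induced from $B$. So $\rho(\Ind_B^G\xi)$ is induced from $Q$, by~\eqref{defind}. Therefore
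\[
\rho\bigl(\Cal C^2(G)+\Cal I(G,P,\Cal S)\bigr)\subseteq\Cal J.
\]
Finally, $\phi=\nu\times\beta$ is an irreducible character of $H=Z\times P$ of degree $2$. Since $HL=G$ and $\Res^G_H\Theta=\nu\times\theta$, equation~\eqref{defind} gives $\rho(\Ind_H^G\phi)=\bar\theta\beta\notin\Cal J$. Hence $\Ind_H^G\phi\notin\Cal C^2(G)+\Cal I(G,P,\Cal S)$, and (pInd-Syl) fails.
\end{proof}

\end{document}
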